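# On the inadmissibility of demographically-corrected scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has long been disputed whether screening tests should be read as raw or as demographically-corrected scores. We determine how demographics should enter a score when only the norms and the prevalence in each stratum are known. Let $\Lambda$ be the largest ratio of prevalence odds between strata, and suppose that the stratum-specific values of $1-\mathrm{AUC}$ differ by a factor of at most $\Gamma$. We prove that the corrected score is admissible if and only if $\Lambda\le\Gamma$. Otherwise, an explicit score has a larger AUC for every test in the model, is itself admissible, and has the best possible guarantee. For $\Gamma=1$ it is the normative percentile divided by the square root of the prevalence odds. When the strata share an ROC curve, we prove a complete class theorem and an integral test for admissibility. These show that under Gaussian norms the raw score is admissible only in a knife-edge case. Finally, an admissible score with false-positive rates within a factor $\kappa$ of each other exists if and only if $\Lambda\le\Gamma\kappa^2$.

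## 1. Introduction

The result of a cognitive test is rarely read on its own. It is usually compared with the results of unimpaired people of the same age and education, and reported as a z-score or a percentile [1]. Whether this helps in screening has been disputed for forty years. Critics point out that age and education predict impairment, so that removing their effect discards information [2, 3]. Several studies have found that correction brings no gain in accuracy, or a loss [4, 5]. Supporters reply that it protects older and less educated people from false positives.

Piccininni et al. [6] explained the loss of accuracy in a parametric causal model. González-Pérez, Stensrud and Piccininni [7] recently removed the parametric assumptions. They gave sufficient conditions for the raw score to have the higher ROC curve, and others for the corrected score to have it. They also formalized the goal of making a score insensitive to demographics.

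The conditions in [7] involve the distribution of test results among the impaired. When that distribution is known, the likelihood ratio is at least as accurate as either score, and it can be fitted on the percentile scale [8]. But normative studies do not provide this distribution, and it changes with the severity of the cases being screened. What is usually available are the norms and the prevalence in each stratum. The question behind the debate is therefore still open: how should demographics enter a score when this is all that is known?

We answer it by treating the distribution among the impaired as the unknown parameter of a decision problem, in which every function of the test result and the demographics may compete. A score is *inadmissible* if a single other score is never less accurate and is sometimes more accurate. We find exactly when the corrected score is inadmissible, and construct an optimal replacement (Theorems 1 and 2). We then describe the admissible scores (Theorems 3 and 4). Lastly, we find exactly how much balance in false-positive rates is compatible with admissibility (Theorem 5). One consequence is that, as soon as prevalence varies, a correction which achieves demographic insensitivity can be uniformly improved without testing any patient.

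Several earlier ideas are close to ours. A normative percentile is a p-value, and our replacement is a weighted p-value [9]. Optimal weights for a known alternative were derived in [10], and informative weights are known to increase power under an additional convexity condition on the alternative [11, 12]. Press [13] found that square-root weights are optimal for screening by random sampling with replacement, and the optimization in that problem also appears in our upper bound. Our contribution is to prove dominance, optimality and admissibility among all scores when the ROC curve is unknown. We use the general methods of Blyth [14] and Stein [15], and our integral test is an analogue, for ranking, of Brown's criterion for estimating a normal mean [16].

## 2. Comparison of scores under an unknown ROC curve

### 2.1. Notation and setup

As in [7], let $D$ indicate impairment, let $X$ be the raw score, with low values suggesting impairment, and let $V$ be the demographics. We allow $V$ to be discrete, continuous or multivariate. We write $\mathbb P,\mathbb E$ for probability and expectation given $D=0$, and $\mathbb P_1,\mathbb E_1$ given $D=1$.

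Two objects are treated as known. The first is the normative c.d.f. $F_0(\cdot\mid v)$ of $X$ given $V=v,D=0$, which we take to be continuous (see Remark 2 for discrete tests). The *normative percentile*
$$U=F_0(X\mid V)$$
is uniform and independent of $V$ under $\mathbb P$. By the *corrected score* $Z$ we mean any transformation of $X$ which is strictly increasing in each stratum and is independent of $V$ under $\mathbb P$. These are the well-designed corrections of [7], such as the z-score under location-scale norms. All of them order individuals as $U$ does.

The second is the prevalence $\pi(v)=\Pr(D=1\mid V=v)$. We only use the relative odds
$$L(v)\propto\frac{\pi(v)}{1-\pi(v)},\qquad \mathbb E[L(V)]=1,$$
which form the density of $V$ under $\mathbb P_1$ with respect to its law under $\mathbb P$. Let $L_-$ and $L_+$ be the essential infimum and supremum of $L$. We assume $0<L_-<L_+<\infty$, discard the null set on which these bounds fail, and put
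$$\Lambda=L_+/L_-.$$
Inside expectations we write $L$ for $L(V)$, and likewise for other functions of $V$.

A *score* $S$ is a real measurable function of $(X,V)$ and, possibly, of independent randomization. If $F_S$ is its c.d.f. under $\mathbb P$ and $\xi$ is an independent uniform variable, its *rank* is
$$T_S=F_S(S-)+\xi\{F_S(S)-F_S(S-)\}.$$
The rule $I(T_S\le t)$ has false-positive rate (FPR) $t$. We define
$$ROC_S(t)=\mathbb P_1(T_S\le t),\qquad \mathrm{err}(S)=1-AUC(S)=\mathbb E_1[T_S],$$
and denote the stratum-specific FPR by $A^S_t(v)=\mathbb P(T_S\le t\mid V=v)$.

We keep the following assumption from [7] throughout.

**Assumption 1** (Monotone likelihood ratio). *Given $V=v$ and $D=1$, the percentile $U$ has a non-increasing density $r_v$ on $(0,1)$.*

The c.d.f. $R_v$ of $r_v$ is the ROC curve in stratum $v$, and it is concave. The error in this stratum is $m(v)=\int_0^1u\,r_v(u)\,du$, so that $\mathrm{err}(Z)=\mathbb E[Lm]$. The jointly measurable family $r=(r_v)$ is our unknown parameter.

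**Definition 1** (Models). *For $\Gamma\ge1$, the model $\mathcal M_\Gamma$ consists of all families satisfying Assumption 1 with $m(v)\le\Gamma m(v')$ for all $v,v'$. The model $\mathcal M_=$ consists of those in which $r_v$ does not depend on $v$.*

The model $\mathcal M_\Gamma$ only limits how much better the test can be in one stratum than in another. It leaves the overall accuracy and the shapes of the concave curves free. The smaller model $\mathcal M_=\subset\mathcal M_1$ states that $Z$ is independent of $V$ given $D$. In the absence of further covariates, this is the demographic insensitivity of [7, App. E.3]. It is thus the model in which the correction does all that its supporters ask of it.

**Definition 2** (Admissibility). *A score $\tilde S$ dominates $S$ in a model if $\mathrm{err}(\tilde S)\le\mathrm{err}(S)$ for every member of the model, with strict inequality for some member. A score is admissible if no score dominates it.*

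### 2.2. Main results

Define the *square-root score* and its associated constant by
$$S_1=\frac{U}{\sqrt{L(V)}},\qquad \rho=\big(\mathbb E\sqrt L\big)^2<1.$$
The constant is the squared Hellinger affinity between the demographic distributions of the impaired and the unimpaired. All proofs are in Appendices A and B.

**Theorem 1.** *In $\mathcal M_=$, with common ROC curve $R$, for every $\alpha\in(0,1]$,*
$$\int_0^\alpha ROC_{S_1}(t)\,dt\ \ge\ \int_0^\alpha R\big(\min\{t/\rho,1\}\big)\,dt\ >\ \int_0^\alpha ROC_Z(t)\,dt .$$

One fixed score thus improves the AUC, and every partial AUC over $[0,\alpha]$, for every test.

To allow for unequal accuracy across strata, we shrink the weights towards a constant. Put
$$w_\Gamma=\operatorname{median}\big\{\sqrt L,\ b,\ \sqrt{\Gamma L}\big\},\qquad\text{where } b \text{ solves }\ \mathbb E[w_\Gamma(w_\Gamma-b)]=0. \tag{1}$$
A solution exists because the expectation is continuous in $b$, positive for small $b$ and negative for large $b$. Define
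$$S_\Gamma=\frac U{w_\Gamma(V)},\qquad \rho_\Gamma=\frac{(\mathbb E w_\Gamma)^2}{\mathbb E[w_\Gamma^2]}.$$
For $\Gamma=1$ these are $S_1$ and $\rho$.

**Theorem 2.** *Let $\Gamma\ge1$.*

*(a) Throughout $\mathcal M_\Gamma$ we have $\mathrm{err}(S_\Gamma)\le\rho_\Gamma\,\mathrm{err}(Z)$. No score satisfies such a bound with a smaller constant.*

*(b) The score $S_\Gamma$ is admissible in $\mathcal M_\Gamma$.*

*(c) The corrected score $Z$ is admissible in $\mathcal M_\Gamma$ if and only if $\Lambda\le\Gamma$. If $\Lambda>\Gamma$, then $\rho_\Gamma<1$.*

*For $\Gamma=1$, the same statements hold in $\mathcal M_=$.*

Part (c) reduces the question to a comparison of two numbers. The corrected score can be uniformly improved exactly when the prevalence odds vary more across strata than the error of the test can.

The square-root score is also optimal when the benchmark is the best score for a known ROC curve. Let $\mathrm{err}^*$ be the error of that score. Let $\tau=\mathbb E\min\{L(V),L(V')\}$, where $V'$ is an independent copy of $V$.

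**Proposition 1.** *Throughout $\mathcal M_=$ we have $\mathrm{err}(S_1)\le(\rho/\tau)\,\mathrm{err}^*$. No score satisfies such a bound with a smaller constant.*

**Remark 1.** Some averaging over thresholds is unavoidable in Theorem 1. Fix $\alpha\in(0,1)$ and take $R(u)=\min\{u/\alpha,1\}$. Then $ROC_Z(\alpha)=1$, while any score with unequal FPRs at level $\alpha$ does worse there.

For many tests, however, the improvement is pointwise. Suppose $u^2r(u)$ is non-decreasing on $(0,u_0]$. Then $x\mapsto R(\alpha/x)$ is convex for $x\ge\alpha/u_0$, which is the type of condition used in [11]. If $\alpha\sqrt{L_+/\rho}\le u_0$, Jensen's inequality gives
$$ROC_{S_1}(\alpha)=\mathbb E_1\big[R\big(\alpha\sqrt{L/\rho}\big)\big]\ge R(\alpha/\rho).$$

**Remark 2.** For a discrete test, define $U$ with random tie-breaking, as we did for $T_S$. Then $R_v$ is the interpolated ROC curve of [7]. Theorem 1 and the upper bound in Theorem 2(a) hold with the same proofs. Our optimality statements use continuity, which makes every member of the models attainable.

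### 2.3. The admissible scores

We now describe the admissible scores in $\mathcal M_=$. Let
$$B_S=\{\alpha\in[0,1]: A^S_\alpha(V)=\alpha\text{ almost surely}\}$$
be the set of levels at which $S$ equalizes the FPRs. It contains $0$ and $1$, and it is closed because $\mathbb E|A^S_t-A^S_s|=|t-s|$.

**Theorem 3** (Complete class). *Let $S$ be admissible in $\mathcal M_=$. Then $B_S$ has Lebesgue measure zero. On each component interval $J$ of $(0,1)\setminus B_S$ there is a non-decreasing $h_J:J\to(0,\infty)$ such that, almost surely:*

*(i) individuals with percentiles in different components are ranked by their percentiles;*

*(ii) individuals with percentiles in $J$ are ranked by $h_J(U)/L(V)$, up to the breaking of ties.*

In particular, an admissible score with $B_S=\{0,1\}$ ranks by $h(U)/L(V)$ for a single function $h$. If $1/h$ is integrable, this is the optimal ranking for the test with $r\propto1/h$, as in [8]. The square-root score has $h(u)=u^2$, for which $1/h$ is not integrable. The next theorem tells how far one can go in this direction.

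**Theorem 4** (Integral test). *Let $h:(0,1)\to(0,\infty)$ be strictly increasing. Consider $S=h(U)/L(V)$ in $\mathcal M_=$, and the condition*
$$\int_0^{1/2}\frac{h(u)}{u^3}\,du=\infty. \tag{2}$$

*(a) If (2) holds and $h(u)/u^c$ is non-decreasing near $0$ for some $c>0$, then $S$ is admissible. It is also admissible whenever $\limsup_{u\to0}h(u)/u^2=\infty$.*

*(b) If (2) fails and $h(u)/u^C$ is non-increasing near $0$ for some $C<\infty$, then $S$ is inadmissible.*

For smooth $h$ with $uh'(u)/h(u)$ bounded away from $0$ and $\infty$ near zero, condition (2) is therefore necessary and sufficient. Appendix C shows that neither growth condition can be dropped.

**Corollary 1.** *For $\gamma\ge0$, the score $U/L(V)^\gamma$ is admissible in $\mathcal M_=$ if and only if $\gamma\ge1/2$.*

The two theorems also settle the status of the raw score, and of corrections which add points to it, under the usual regression norms.

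**Corollary 2.** *Suppose that $X\mid V,D=0\sim\mathcal N(\mu(V),s^2)$. A score $X+c(V)$ is admissible in $\mathcal M_=$ if and only if*
$$\mu(V)+c(V)=\beta_0-\beta_1\operatorname{logit}\pi(V)\quad\text{almost surely, for some }\beta_0\in\mathbb R,\ \beta_1>0.$$

Taking $c=0$, the raw score is admissible only when the normative mean is exactly a decreasing affine function of the prevalence log-odds. In every other case, the raw and the corrected score are both inadmissible in $\mathcal M_=$.

### 2.4. An interpretation of the square root

Take two strata with odds $L<L'$ and the same small error $m$, and give them weights $w$ and $w'$. An impaired person in the first stratum is ranked behind an unimpaired person in the second with probability about $mw'/w$. For the reverse pair the probability is about $mw/w'$. The two kinds of pair occur in the proportion $L:L'$. Hence the error between the strata is approximately proportional to
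$$m\left(L\frac{w'}{w}+L'\frac{w}{w'}\right).$$
The unknown $m$ factors out, which is why no patient data are needed. The corrected score has $w=w'$, and makes the second kind of mistake $L'/L$ times as often as the first. The sum is smallest when the two kinds are equally frequent, that is, when $w'/w=\sqrt{L'/L}$.

## 3. Fairness as a reason for using corrections

### 3.1. Balance of false-positive rates

The main argument for correction is that it gives all strata the same FPR. Constraints of this kind are known to cost accuracy when the data distribution is known [17, 18]. We ask how much balance can be demanded before the score is dominated even though the distribution is unknown.

**Definition 3** (Balance). *For $\kappa\ge1$, a score is $\kappa$-balanced if, for almost every pair $(v,v')$, we have $A^S_t(v')\le\kappa A^S_t(v)$ for all $t$.*

**Theorem 5.** *A $\kappa$-balanced score which is admissible in $\mathcal M_\Gamma$ exists if and only if*
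$$\Lambda\le\Gamma\kappa^2 .$$
*More precisely, let $S$ be admissible. For almost every pair with $L(v')>\Gamma L(v)$, any $\kappa$ satisfying $A^S_t(v')\le\kappa A^S_t(v)$ for all $t$ obeys*
$$\kappa\ge\sqrt{\frac{L(v')}{\Gamma L(v)}}.$$
*If $\Lambda>\Gamma$, then $S_\Gamma$ is $\sqrt{\Lambda/\Gamma}$-balanced. For $\Gamma=1$, the same statements hold in $\mathcal M_=$.*

The score with the best guaranteed gain over $Z$ is therefore also as balanced as any admissible score can be. For $\Gamma=1$, it attains the bound for all pairs of strata at once.

### 3.2. The price of stricter balance

One may reasonably prefer more balance and accept a dominated score. The price of this choice can be computed exactly.

**Proposition 2.** *In $\mathcal M_1$ and in $\mathcal M_=$,*
$$\min_{S\ \kappa\text{-balanced}}\ \sup_r\ \frac{\mathrm{err}(S)}{\mathrm{err}(Z)}=\min_{1\le w\le\kappa}\mathbb E[w]\,\mathbb E[L/w].$$
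*The minimum is attained by $U/w(V)$ with $w=\operatorname{median}\{1,c\sqrt L,\kappa\}$ for some $c>0$. It is below one for every $\kappa>1$.*

## 4. Illustration: correcting for age

The prevalence of dementia roughly doubles with every five years of age [19]. As a stylized example, take seven five-year bands with equal numbers of unimpaired people, and let the odds double from each band to the next. Then $\Lambda=64$, and the square-root score amounts to halving the normative percentile for each decade of age. Solving (1) gives Table 1.

| $\Gamma$ | $\rho_\Gamma$ | Guaranteed $AUC(S_\Gamma)$ if $AUC(Z)=0.85$ | Smallest admissible $\kappa$ |
|---|---|---|---|
| 1 | 0.697 | 0.895 | 8.00 |
| 2 | 0.790 | 0.881 | 5.66 |
| 4 | 0.868 | 0.869 | 4.00 |
| 8 | 0.928 | 0.860 | 2.83 |
| 64 | 1 | 0.850 | 1 |

*Table 1. Guarantees from Theorems 2 and 5 in the stylized example.*

If the test is equally accurate at all ages, the square-root score removes at least 30% of the ranking error of the age-corrected score. Age correction becomes admissible only if we allow the error to be 64 times larger in one band than in another. For $\Gamma=1$, Proposition 2 guarantees a reduction of 21% when $\kappa=2$, and of 9% when $\kappa=5/4$.

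## 5. Conclusion

The choice between raw and corrected scores leaves out better options. When prevalence varies more than the error of the test, a weighted percentile dominates the corrected score, using only the norms and the prevalence odds ratios. Under a common ROC curve, the square-root weight is optimal in three senses. It has the best guarantee against the corrected score, the best guarantee against the optimal score, and the smallest FPR imbalance of any admissible score.

These results concern ranking accuracy, and they treat the norms and the odds as known. The integral test does not cover every score permitted by Theorem 3. Whether equal false-positive rates are worth a loss of accuracy remains a question of values, and Section 3 gives the exact terms of that trade in the worst case. Since the proofs use nothing specific to cognition, they apply to any marker that is read against stratified reference values and satisfies Assumption 1.

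## Appendix A. Auxiliary results

Almost surely, $X$ is a function of $(U,V)$, so we regard scores as functions of $(U,V)$ and the randomization. A prime marks an independent copy under $\mathbb P$, and $T=T_S$. Ranks are uniform, so $T\ne T'$ almost surely.

Let $r$ be a positive multiple of a family satisfying Assumption 1, and put $Q=L\,r_V(U)$. Define
$$\mathrm{err}(S,r)=\mathbb E[QT],\qquad \Delta(S,r)=\mathbb E\big[(Q'-Q)_+I(T\le T')\big].$$
We have $\mathbb E[QT]=\mathbb E[Q'I(T\le T')]$ and $Q'=\min\{Q,Q'\}+(Q'-Q)_+$. By symmetry,
$$\mathrm{err}(S,r)=\tfrac12\mathbb E\min\{Q,Q'\}+\Delta(S,r). \tag{3}$$
The score $-Q$ has $\Delta=0$, so $\Delta(S,r)$ is the excess error of $S$, as in [20]. We write $\Delta_{v,v'}(S,r)$ for the same expectation conditional on $V=v,V'=v'$.

Call $A:[0,1]\times\mathcal V\to[0,1]$ an *allocation* if it is measurable, non-decreasing and right-continuous in $t$, with $A_1=1$ and $\mathbb E[A_t]=t$. Here $\mathcal V$ is the range of $V$. Every $A^S$ is an allocation. Given an allocation, put
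$$G_A(u,v)=\inf\{t:A_t(v)\ge u\}.$$
Since $\{G_A(U,V)\le t\}=\{U\le A_t(V)\}$, the score $G_A$ is uniform under $\mathbb P$ and equals its own rank. For $r$ in any of our models,
$$\mathrm{err}(G_A,r)=\int_0^1\mathbb E\big[L\{1-R_V(A_t)\}\big]\,dt. \tag{4}$$

**Lemma 1.** *Let $A=A^S$. Then $\mathrm{err}(G_A,r)\le\mathrm{err}(S,r)$ for every $r$. If $S$ is admissible in any of our models, then $T_S=G_A(U,V)$ almost surely.*

*Proof.* Fix $t$, and let $\varphi=I(T\le t)$ and $\varphi^*=I(U\le A_t)$. They have the same mean given $V$, and agree almost surely where $A_t\in\{0,1\}$. As $r_v$ is non-increasing,
$$\mathbb E[Q(\varphi^*-\varphi)]=\mathbb E\big[L\,|r_V(U)-r_V(A_t)|\,|\varphi^*-\varphi|\,;\,0<A_t<1\big]\ge0.$$
Integrating over $t$ gives the first claim. If $S$ is admissible, equality must hold for $r_v(u)=2(1-u)$, which belongs to every model. Then $\varphi=\varphi^*$ almost surely for almost every $t$, and so $T=G_A$. ∎

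The next lemma is Stein's necessary condition [15] in our setting. It rests on the convexity of (4) in $A$.

**Lemma 2.** *Let $S$ be admissible in $\mathcal M$, where $\mathcal M$ is $\mathcal M_=$ or $\mathcal M_\Gamma$. There are families $r^n=1+s_n\tilde r^n$, with $s_n\ge0$ and $\tilde r^n\in\mathcal M$, such that $\sum_n\Delta(S,r^n)<\infty$. In particular, $\Delta_{v,v'}(S,r^n)\to0$ for almost every pair. If $\mathcal M=\mathcal M_=$, each $r^n$ can be taken bounded.*

*Proof.* The allocations form a bounded convex subset of $L^2(dt\otimes\mathbb P_V)$. This subset is closed. Indeed, along an almost everywhere convergent subsequence, the pointwise upper limit is monotone in $t$, and its right-continuous version, set to $1$ at $t=1$, is an allocation. The set of allocations is therefore weakly compact.

Put $g(A,r)=\mathrm{err}(S,r)-\mathrm{err}(G_A,r)$, which is linear in $r$. By (4) it is concave and norm-continuous in $A$, hence weakly upper semicontinuous. By (3), and Lemma 1 applied to the score $-Q$, we have $\max_Ag(A,r)=\Delta(S,r)$.

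Suppose that $\Delta(S,1+sr)\ge c>0$ for all $s\ge0$ and $r\in\mathcal M$. Take $r^1,\dots,r^k\in\mathcal M$ and a probability vector $(\theta_0,\dots,\theta_k)$. Then
$$\max_A\Big[\theta_0\{g(A,1)-c\}+\sum_{i=1}^k\theta_i\,g(A,r^i)\Big]\ge0.$$
For $\theta_0>0$ this follows from our supposition and the convexity of $\mathcal M$. For $\theta_0=0$ it follows from $\Delta\ge0$.

The bracket is concave and upper semicontinuous in $A$, and affine in $\theta$, on compact convex sets. The minimax theorem [21] therefore lets us exchange $\min_\theta$ and $\max_A$. This yields an $A$ with $g(A,1)\ge c$ and $g(A,r^i)\ge0$ for all $i$. By compactness, a single $A$ satisfies $g(A,1)\ge c$ and $g(A,r)\ge0$ for all $r\in\mathcal M$. Since $1\in\mathcal M$, the score $G_A$ dominates $S$, a contradiction.

Hence the infimum of $\Delta(S,1+sr)$ is zero, and a summable sequence exists. For the last claim, $\Delta(S,\min\{r,N\})\to\Delta(S,r)$ as $N\to\infty$, by dominated convergence. ∎

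**Lemma 3.** *Let $m:\mathcal V\to[1/\Gamma,1]$ be measurable, and let $S$ be $\kappa$-balanced, where $\kappa=\infty$ means no constraint. Suppose that $\mathrm{err}(S)\le c\,\mathrm{err}(Z)$ for each of the families*
$$R_v(u)=\min\{1,\ u/(a\,m(v))\},\qquad 0<a\le1. \tag{5}$$
*Then $c\,\mathbb E[Lm]\ge\beta$, where $\beta$ is the infimum of $\mathbb E[w]\,\mathbb E[Lm/w]$ over bounded positive $w$ with $w(V')\le\kappa w(V)$ almost surely.*

*Proof.* Let $A=A^S$. Under (5), $\mathrm{err}(Z)=a\,\mathbb E[Lm]/2$. By Lemma 1 and (4),
$$\int_0^1\mathbb E\big[L\,(a-A_t/m)_+\big]\,dt\le\tfrac12c\,a^2\,\mathbb E[Lm].$$
Multiply by $2(a+\varepsilon)^{-3}$ and integrate over $a\in(0,1)$. The right side is then at most $c\,\mathbb E[Lm]\log(1+1/\varepsilon)$.

For $x\ge0$ we have $\int_0^\infty2(a-x)_+(a+\varepsilon)^{-3}da=1/(x+\varepsilon)$, and the range $a>1$ contributes at most $2$. Since $m\le1$, the left side is at least
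$$\int_0^1\mathbb E\Big[\frac{Lm}{A_t+\varepsilon}\Big]dt-2\ \ge\ \int_0^1\frac{\beta\,dt}{t+\varepsilon}-2\ =\ \beta\log(1+1/\varepsilon)-2 .$$
Here we applied the definition of $\beta$ to $w=A_t+\varepsilon$. Divide by $\log(1+1/\varepsilon)$ and let $\varepsilon\to0$. ∎

## Appendix B. Proofs of the main results

### B.1. The sharp bounds

For positive integrable $w$ we have $\mathbb P(U/w\le s)=\mathbb E\min\{1,sw\}\le s\,\mathbb E[w]$. Hence
$$T_{U/w}\le U\,\frac{\mathbb E[w]}{w(V)},\qquad \mathrm{err}(U/w)\le\mathbb E[w]\,\mathbb E[Lm/w]. \tag{6}$$

**Proof of Theorem 1.** In $\mathcal M_=$, the variables $U$ and $V$ are independent under $\mathbb P_1$. Thus (6) gives
$$\mathbb E_1[T_{S_1}\mid U]\le U\,\mathbb E[\sqrt L]\,\mathbb E_1[1/\sqrt L]=\rho U .$$
The map $x\mapsto(\alpha-x)_+$ is convex and non-increasing. By Jensen's inequality,
$$\int_0^\alpha ROC_{S_1}(t)\,dt=\mathbb E_1(\alpha-T_{S_1})_+\ge\mathbb E_1(\alpha-\rho U)_+>\mathbb E_1(\alpha-U)_+ .$$
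The last inequality is strict because $\mathbb P_1(0<U<\alpha)\ge\alpha$. The last two expectations are the other two integrals in the statement. ∎

**Proof of Theorem 2(a).** Write $w=w_\Gamma$. By (1), $\rho_\Gamma=\mathbb E[w]/b$. In view of (6), it suffices to show that $\mathbb E[Lm(1/w-1/b)]\le0$. This is homogeneous in $m$, so we may assume $1\le m\le\Gamma$. Where $w<b$ we have $w^2=\Gamma L\ge Lm$, and where $w>b$ we have $w^2=L\le Lm$. Therefore
$$\mathbb E\Big[Lm\Big(\frac1w-\frac1b\Big)\Big]\le\mathbb E\Big[w^2\Big(\frac1w-\frac1b\Big)\Big]=0 .$$

For sharpness, apply Lemma 3 with $\kappa=\infty$ and $m=w^2/(\Gamma L)\in[1/\Gamma,1]$. The families (5) belong to $\mathcal M_\Gamma$, and to $\mathcal M_=$ if $\Gamma=1$. By the Cauchy–Schwarz inequality, $\beta\ge(\mathbb E\sqrt{Lm})^2$. Hence any valid constant is at least $(\mathbb E\sqrt{Lm})^2/\mathbb E[Lm]=\rho_\Gamma$. ∎

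**Proof of Proposition 1.** By (3),
$$\mathrm{err}^*=\tfrac12\mathbb E\min\{Lr(U),L'r(U')\}\ge\tfrac\tau2\,\mathbb E\min\{r(U),r(U')\}=\tau\,\mathrm{err}(Z).$$
Together with Theorem 2(a), this gives the upper bound. Equality holds in the display for the families (5) with $m=1$. So a score with $\mathrm{err}(S)\le c\,\mathrm{err}^*$ throughout $\mathcal M_=$ has $c\tau\ge\rho$, by Lemma 3. ∎

### B.2. The complete class theorem

**Proof of Theorem 3.** Write $B=B_S$. By Lemma 1, $T=G_A(U,V)$ with $A=A^S$. Take bounded non-increasing $r^n\ge1$ from Lemma 2.

*Step 1: $B$ is null.* Choose a countable dense subset of $B$ containing the endpoints of all components of its complement. For almost every $v$, we have $A_\alpha(v)=\alpha$ at all its points. Individuals whose percentiles are separated by such a point are then ranked by their percentiles. All but countably many points of $B$ are limits of points of $B$ from the right. So, for almost every $(v,v')$, this ranking applies to almost every pair $u<u'$ in $B$.

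Fix such a pair of strata with $\lambda=L(v')/L(v)>1$. For $r=r^n$ and $k\ge0$, let
$$B_k=\{u\in B:\lambda^{k/2}\le r(u)<\lambda^{(k+1)/2}\}.$$
For $u,u'\in B_k$ we have $\lambda r(u')-r(u)\ge(\lambda-\sqrt\lambda)\lambda^{k/2}$. By the Cauchy–Schwarz inequality,
$$\Delta_{v,v'}(S,r)\ge\tfrac12L(v)(\lambda-\sqrt\lambda)\sum_{k\ge0}\lambda^{k/2}|B_k|^2\ge\tfrac12L(v)(\sqrt\lambda-1)^2|B|^2 .$$
The bound does not depend on $n$, and pairs with $\lambda>1$ have positive probability. Lemma 2 forces $|B|=0$. Claim (i) follows because different components are separated by their endpoints.

*Step 2: the ranking within a component.* Since $\sum_n\Delta(S,r^n)<\infty$, the variables $(L'r^n(U')-Lr^n(U))_+I(T\le T')$ tend to zero almost surely. Dividing by $r^n(U')\ge1$ gives
$$\liminf_n\frac{r^n(U)}{r^n(U')}\ge\frac{L'}{L}\quad\text{almost surely on }\{T\le T'\}. \tag{7}$$
Pass to a subsequence along which $r^n(a)/r^n(a')$ converges in $[1,\infty]$ for all rationals $0<a<a'<1$.

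Suppose that, for some $\alpha\in(0,1)$, the limit is infinite whenever $a<\alpha<a'$. On $\{U'<\alpha<U\}$ the ratio in (7) then tends to zero, so $T'<T$ almost surely on this event. Integrating over the unprimed copy shows that $U'<\alpha$ implies $T'\le\alpha$ almost surely. Both events have probability $\alpha$, so they coincide, and $\alpha\in B$.

Consequently, every point of a component $J$ has a neighbourhood on which the oscillation of $\log r^n$ is bounded in $n$. Fix $u_J\in J$. The non-decreasing functions $r^n(u_J)/r^n(\cdot)$ are then uniformly bounded away from $0$ and $\infty$ on compact subsets of $J$. By Helly's selection theorem, a subsequence converges pointwise to a non-decreasing $h_J:J\to(0,\infty)$. For $U,U'\in J$, (7) now says that $T\le T'$ implies $h_J(U)/L\le h_J(U')/L'$ almost surely. This is (ii). ∎

### B.3. The integral test

Put $Y=-\log h(U)$, $\sigma(y)=\mathbb P(Y>y)$ and $d=\log(L'/L)$. Since $h$ is strictly increasing, $\sigma(Y)=U$ and $S$ has no atoms. Almost surely, $T\le T'$ if and only if $Y-Y'\ge d$.

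Writing $h(u)=\int_{\mathbb R} e^{-y}I(e^{-y}\le h(u))\,dy$ and exchanging integrals, we get
$$\int_0^{1/2}\frac{h(u)}{u^3}\,du=\frac12\int_{\mathbb R} e^{-y}\big(\sigma(y)^{-2}-4\big)_+\,dy .$$
As $\sigma$ is monotone, for any $y\in\mathbb R$ and $p>0$ condition (2) is therefore equivalent to
$$\sum_{n\ge0}e^{-np}\,\sigma(y+np)^{-2}=\infty. \tag{8}$$

**Proof of Theorem 4(a).** We prove a stronger statement, which also holds when $L$ is constant:

($\ast$) *If $\mathrm{err}(\tilde S)\le\mathrm{err}(S)$ throughout $\mathcal M_=$, then $T_{\tilde S}=T_S$ almost surely.*

Following Blyth [14], we will construct, for any $u_1\in(0,1)$, bounded non-increasing functions $r$ which equal $1/h$ on $[u_1,1)$ and have arbitrarily small $\Delta(S,r)$.

*Step 1: a bound on the excess error.* Suppose that (2) holds and that $h(u)/u^c$ is non-decreasing near zero. Then $\sigma(y+s)\ge e^{-s/c}\sigma(y)>0$ for all large $y$ and all $s\ge0$. So we can choose $y_0\ge-\log h(u_1)$ such that $Y$ has a density at most $\sigma(y)/c$ on $[y_0,\infty)$.

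Let $y_n=y_0+n(1+\log\Lambda)$, and take $N\ge1$ and $\varepsilon_1,\dots,\varepsilon_{N-1}\in(0,1]$. Call the intervals $[y_n,y_n+\varepsilon_n]$ for $1\le n<N$, together with $[y_N,\infty)$, the *flats*. Let $\psi$ be continuous, with $\psi(y)=y$ for $y\le y_1$, slope zero on the flats and slope one elsewhere. Define
$$r(u)=e^{\psi(-\log h(u))},\qquad g_n=e^{-(\varepsilon_1+\dots+\varepsilon_{n-1})},\qquad b_n=e^{y_n}\sigma(y_{n-1})^2 .$$
Then $r$ is bounded, non-increasing and equal to $1/h$ on $[u_1,1)$, and
$$\Delta(S,r)=\mathbb E\Big[L'e^{\psi(Y')}\big(1-e^{\psi(Y)-\psi(Y')-d}\big)_+I(Y-Y'\ge d)\Big].$$

A pair contributes only if $\psi(Y)-\psi(Y')<d\le Y-Y'$. In that case $Y'<Y$, and $(Y',Y)$ meets a flat. Each flat is preceded by an interval of length $\log\Lambda\ge d$ on which $\psi$ has slope one, and $[Y',Y]$ cannot contain this interval. Hence $(Y',Y)$ meets exactly one flat, say the $n$-th. Moreover, $Y'>y_{n-1}$ and $e^{\psi(Y')}\le e^{\psi(y_n)}=g_ne^{y_n}$.

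If $n<N$, then $\psi(Y)-\psi(Y')\ge Y-Y'-\varepsilon_n$. So the positive part is at most $\varepsilon_n$, and $Y\in[Y'+d,Y'+d+\varepsilon_n)$. Since $Y$, $Y'$ and $d$ are independent, such pairs have probability at most $\varepsilon_n\sigma(y_{n-1})^2/c$. If $n=N$, the positive part is at most one and the probability is at most $\sigma(y_{N-1})^2$. Altogether,
$$\Delta(S,r)\le L_+\Big(\frac1c\sum_{n<N}g_nb_n\varepsilon_n^2+g_Nb_N\Big). \tag{9}$$

*Step 2: the choice of the flats.* Fix $\eta>0$ and proceed recursively from $g_1=1$. If $\sqrt{g_n}\,b_n<\eta$, stop and set $N=n$. Otherwise set $\varepsilon_n=\eta/(\sqrt{g_n}\,b_n)\in(0,1]$. We have $1-e^{-\varepsilon/2}\ge\varepsilon/3$ on $[0,1]$. Summing over the steps taken,
$$\eta\sum_n\frac1{b_n}=\sum_n\sqrt{g_n}\,\varepsilon_n\le3\sum_n\big(\sqrt{g_n}-\sqrt{g_{n+1}}\big)\le3 .$$
By (8), $\sum_n1/b_n=\infty$, so the recursion stops. As $g_nb_n\varepsilon_n^2=\eta\sqrt{g_n}\,\varepsilon_n$ and $g_Nb_N<\eta$, (9) gives $\Delta(S,r)\le L_+(3/c+1)\eta$.

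Suppose instead that $\limsup_{u\to0}h(u)/u^2=\infty$. Take $N=1$ and $y_0=-\log h(u)$ with $u<u_1$. In this case (9) needs no density bound, and it gives $\Delta(S,r)\le eL_+\Lambda\,u^2/h(u)$. This too can be made arbitrarily small.

*Step 3: proof of ($\ast$).* For the functions $r$ just constructed, (3) gives $\Delta(\tilde S,r)\le\Delta(S,r)$. Also $Q=1/S$ on $\{U\ge u_1\}$. Writing $\tilde T=T_{\tilde S}$, we conclude that for every $u_1$,
$$\mathbb E\big[(1/S'-1/S)_+\,I(\tilde T\le\tilde T')\,I(U,U'\ge u_1)\big]=0 .$$
Thus $\tilde T\le\tilde T'$ implies $S\le S'$ almost surely. By symmetry and the absence of ties, $I(\tilde T\le\tilde T')=I(T\le T')$ almost surely. Integrating over the primed copy gives $\tilde T=T$. ∎

**Proof of Theorem 4(b).** We adapt the random-path method for proving transience of a network [22].

Since (2) fails, $h(0+)=0$ and $\sigma>0$. The growth condition gives $\sigma(y+s)\le e^{-s/C}\sigma(y)$ for all large $y$ and all $s\ge0$. Hence there is a $y_0$ such that, on $[y_0,\infty)$, we have $\sigma<1$ and the law of $Y$ dominates the measure $C^{-1}\sigma(y)\,dy$.

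Fix a pair $(v,v')$ with $d>0$, and a bounded non-increasing $r\ge1$. Put $q(y)=r(\sigma(y))$, so that $q(Y)=r(U)$. Then $\Delta_{v,v'}(S,r)\ge L_-C^{-2}H$, where
$$H=\int_{y_0}^\infty\!\int_{y'+d}^\infty\big(e^dq(y')-q(y)\big)_+\,\sigma(y)\sigma(y')\,dy\,dy' .$$
By Lemma 2, it suffices to bound $H$ below by a positive number which does not depend on $r$.

For $n\ge0$, let $z_n=y_0+(n+2)d+1$. Since (8) fails, $K=\sum_{n\ge0}e^{-nd}\sigma(z_n)^{-2}$ is finite. Put $\varepsilon_n=K^{-1}e^{-nd}\sigma(z_n)^{-2}$, so that $\sum_n\varepsilon_n=1$. Let $W_0$ be uniform on $[y_0,y_0+d]$, and let
$$W_{n+1}=W_n+d+\varepsilon_n\xi_n,$$
where the $\xi_n$ are uniform on $[0,1]$ and independent of each other and of $W_0$. Then $W_n$ lies in $J_n=[y_0+nd,\ y_0+(n+1)d+1]$, and $W_n+d\le W_{n+1}\le z_n$. The pair $(W_n,W_{n+1})$ has a density at most $1/(d\varepsilon_n)$.

The sequence $e^{-nd}q(W_n)$ starts at a value of at least one and tends to zero. Its downward steps therefore sum to at least one. Let $H_n$ be the part of the integral $H$ with $y'\in J_n$. Taking expectations, and using $\sigma\ge\sigma(z_n)$ on $[y_0,z_n]$, we obtain
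$$1\le\sum_{n\ge0}e^{-(n+1)d}\,\mathbb E\big(e^dq(W_n)-q(W_{n+1})\big)_+\le\sum_{n\ge0}\frac{e^{-(n+1)d}H_n}{d\,\varepsilon_n\,\sigma(z_n)^2}\le\frac Kd\sum_{n\ge0}H_n .$$
Each point lies in at most $2+1/d$ of the intervals $J_n$. Hence $H\ge d^2/\{K(2d+1)\}$, as required. ∎

### B.4. Consequences for admissibility

**Proof of Theorem 2(b) and (c).** We show that $S=U/\sqrt{Lm}$ is admissible in $\mathcal M_\Gamma$ for every measurable $m:\mathcal V\to[1/\Gamma,1]$.

Suppose that $\mathrm{err}(\tilde S)\le\mathrm{err}(S)$ throughout $\mathcal M_\Gamma$. Let $r$ be a non-increasing density with mean $\bar u$. For $0<\varepsilon\le2\bar u$, put
$$r_v(u)=m(v)\,r(u)+\{1-m(v)\}\,\varepsilon^{-1}I(u<\varepsilon).$$
The stratum errors of this family lie in $[\bar u/\Gamma,\bar u]$, so it belongs to $\mathcal M_\Gamma$. By (6), $T_S$ is at most a constant times $U$. Under this family, therefore,
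$$\mathbb E[Lm\,r(U)\,T_{\tilde S}]\le\mathrm{err}(\tilde S)\le\mathrm{err}(S)\le\mathbb E[Lm\,r(U)\,T_S]+O(\varepsilon).$$
Let $\varepsilon\to0$. Then $\tilde S$ is at least as accurate as $S$ throughout $\mathcal M_=$ when $L$ is replaced by $Lm/\mathbb E[Lm]$. The score $S$ ranks as $U^2/(Lm)$ does, so ($\ast$) with $h(u)=u^2$ gives $T_{\tilde S}=T_S$. Hence $S$ is admissible.

Taking $m=w_\Gamma^2/(\Gamma L)$ proves (b). Admissibility of $S_1$ in $\mathcal M_=$ follows directly from Theorem 4(a).

If $\Lambda\le\Gamma$, taking $m=L_-/L$ shows that $Z$ is admissible. If $\Lambda>\Gamma$, the bounds $L\le w_\Gamma^2\le\Gamma L$ prevent $w_\Gamma$ from being almost surely constant. Then $\rho_\Gamma<1$, and $S_\Gamma$ dominates $Z$ by (a), because $\mathrm{err}(Z)>0$. ∎

**Proof of Corollary 1.** For $\gamma>0$, apply Theorem 4 to $h(u)=u^{1/\gamma}$. For $\gamma=0$, apply Theorem 1. ∎

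**Proof of Corollary 2.** Let $\Phi$ be the standard normal c.d.f. Put $Z=\Phi^{-1}(U)$, $k=(\mu+c)/s$ and $\ell=\log L$. The score ranks as $Z+k(V)$ does.

Suppose that $k=k_0-\ell/\delta$ with $\delta>0$. Then the score ranks as $h(U)/L$ with $h(u)=\exp\{\delta\Phi^{-1}(u)\}$. Since $\Phi(z)^2\le e^{-z^2}$ for $z\le0$, we have $h(u)/u^2\to\infty$ as $u\to0$. Theorem 4(a) gives admissibility.

Conversely, suppose the score is admissible. By Theorem 1, $k$ is not almost surely constant. The FPRs $\Phi(x-k(v))$ are then unequal at every finite threshold $x$, so $B_S=\{0,1\}$. Take $h$ from Theorem 3, and let $f$ be the right-continuous version of $\log(h\circ\Phi)$. For almost every $(v,v')$ and almost every $x<x'$,
$$f(x-k(v))-\ell(v)\le f(x'-k(v'))-\ell(v').$$
Let $x$ and $x'$ decrease to a common limit, and then exchange $v$ and $v'$. This gives
$$f\big(z+k(v)-k(v')\big)-f(z)=\ell(v')-\ell(v)\qquad\text{for all }z .$$
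As $f$ is monotone, one pair with $k(v)\ne k(v')$ shows that $\delta=\lim_{z\to\infty}f(z)/z$ exists in $[0,\infty)$. Iterating the identity then yields $\ell(v')-\ell(v)=\delta\{k(v)-k(v')\}$ for almost every pair. Since $\ell$ is not constant, $\delta>0$, and $k+\ell/\delta$ is almost surely constant. ∎

### B.5. The results on balance

**Proof of Theorem 5.** Let $S$ be admissible and $A=A^S$, so that $T=G_A(U,V)$ by Lemma 1. Fix a pair with $\kappa_*=\sqrt{L(v')/\{\Gamma L(v)\}}>1$. Suppose that $A_t(v')\le\kappa A_t(v)$ for all $t$, with $\kappa<\kappa_*$. We may take $\kappa\ge1$.

If $u'>\kappa u$ and $t=G_A(u',v')$, then $A_t(v)\ge u'/\kappa>u$. Hence $G_A(u,v)\le G_A(u',v')$.

Let $r$ be any of the families in Lemma 2, and let $m(v)=\int_0^1u\,r_v(u)\,du$. Then $m\ge1/2$ and $m(v)\le\Gamma m(v')$. Restrict the integral defining $\Delta_{v,v'}$ to $u'=xu$ with $\kappa<x<\kappa_*$, and drop the positive part. This gives
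$$
\begin{aligned}
\Delta_{v,v'}(S,r)&\ge\int_\kappa^{\kappa_*}\!\int_0^{1/x}\big\{L(v')\,r_{v'}(xu)-L(v)\,r_v(u)\big\}\,u\,du\,dx\\
&\ge\int_\kappa^{\kappa_*}\Big\{\frac{L(v')\,m(v')}{x^2}-L(v)\,m(v)\Big\}\,dx\\
&\ge\frac12\int_\kappa^{\kappa_*}\Big\{\frac{L(v')}{x^2}-\Gamma L(v)\Big\}\,dx>0 .
\end{aligned}
$$
The bound does not depend on $r$. By Lemma 2, such pairs form a null set, which proves the pairwise statement. If $\Lambda>\Gamma\kappa^2$, pairs with $\kappa_*>\kappa$ have positive probability, so no admissible score is $\kappa$-balanced.

Conversely, if $\Lambda\le\Gamma$, then $Z$ is admissible and $1$-balanced. If $\Lambda>\Gamma$, then $w_\Gamma$ is not constant, so by (1) it takes values on both sides of $b$. Its values above $b$ equal $\sqrt L$, and those below $b$ equal $\sqrt{\Gamma L}$. Hence $\sqrt{\Gamma L_-}\le w_\Gamma\le\sqrt{L_+}$. At a threshold $s\ge0$, the FPRs of $S_\Gamma$ are $\min\{1,s\,w_\Gamma(v)\}$. So $S_\Gamma$ is $\sqrt{\Lambda/\Gamma}$-balanced, and it is admissible by Theorem 2(b). ∎

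**Proof of Proposition 2.** The lower bound is Lemma 3 with $m=1$. For $1\le w\le\kappa$, the score $U/w$ is $\kappa$-balanced, and (6) gives the matching upper bound. To find the minimizer, write
$$2\sqrt{\mathbb E[w]\,\mathbb E[L/w]}=\min_{c>0}\ \mathbb E\big[w/c+cL/w\big].$$
For fixed $c$, the integrand is minimized over $[1,\kappa]$ by $w=\operatorname{median}\{1,c\sqrt L,\kappa\}$. The resulting expectation is continuous in $c$, and tends to infinity as $c\to0$ or $c\to\infty$. It therefore attains its minimum.

Finally, if $\kappa>1$, then $w=(L/L_-)^\gamma$ is feasible for small $\gamma\in(0,1)$. For this choice, $\mathbb E[L^\gamma]\,\mathbb E[L^{1-\gamma}]<1$ by Jensen's inequality. ∎

## Appendix C. The growth conditions in Theorem 4

*An admissible score for which (2) fails.* Fix $a>\Lambda$. For $K\ge\Lambda$, let $h_K(u)=uK^{-n}$ on $(a^{-n-1},a^{-n}]$, $n\ge0$. The score $h_K(U)/L$ ranks first by block and then by $U/L$, whatever the value of $K$. For $K=\Lambda$ we have $h_K(u)/u^2\to\infty$, so this ranking is admissible. For $K=a^2$, the function $h_K(u)$ is of order $u^3$, and (2) fails.

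*An inadmissible score for which (2) holds.* Take two strata with $L(v')=4L(v)$. Let $h(u)=(1+u)4^{-n}$ on $J_n=(2^{-n-1},2^{-n}]$, $n\ge0$. Then $h(u)$ is of order $u^2$, so (2) holds. Every $(u,v)$ with $u\in J_{n+1}$ is ranked before every $(u',v')$ with $u'\in J_n$. For bounded non-increasing $r\ge1$, put $c_n=|J_n|\int_{J_n}r$, which tends to zero. Then
$$\frac{\Delta_{v,v'}(S,r)}{L(v)}\ge\sum_{n\ge0}\int_{J_n}\int_{J_{n+1}}\{4r(u')-r(u)\}\,du\,du'=2\sum_{n\ge0}(c_n-c_{n+1})=2c_0\ge\frac12 .$$
By Lemma 2, the score is inadmissible.
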